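\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\q}{\mathfrak q}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\ia}{\mathfrak a}
\newcommand{\ib}{\mathfrak b}
\newcommand{\ic}{\mathfrak c}
\newcommand{\f}{\mathbf f}
\newcommand{\g}{\mathbf g}
\newcommand{\bk}{\boldsymbol k}
\newcommand{\bP}{\boldsymbol P}
\newcommand{\bZ}{\boldsymbol Z}
\newcommand{\bt}{\boldsymbol t}
\newcommand{\norm}{\mathrm N}
\newcommand{\Rt}{\mathrm R}
\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
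\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Fam}{\Pi_{\bk}(\q)}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator*{\mean}{mean}

\begin{document}

\title[Determining Hilbert Modular Forms: A Positive Proportion]
{Determining Hilbert Modular Forms by a Positive Proportion of Central Values of Rankin-Selberg Convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hilbert modular forms, Rankin-Selberg convolution, mollified moments}
\subjclass[2020]{Primary 11F41, 11F67; secondary 11F30, 11F70}

\begin{abstract}
Let $\g$ be a primitive Hilbert cusp form, and let $\f$ range over the primitive forms of a fixed weight and large prime level. We show that any $59\%$ of the central values $L(\f\otimes\g,\frac12)$ determine $\g$, and that any proportion $\delta>0$ of them determines $\g$ up to fewer than $1.42/\delta$ possibilities. This strengthens theorems of Luo and of Hamieh and Tanabe, which use all of the values.
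\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

How many twisted central values does one need in order to recognize a modular form? Luo and Ramakrishnan \cite{LR} showed that the quadratic twists suffice. Luo \cite{luo2} showed the same for the twists by all primitive forms of fixed weight and level $p$, for infinitely many primes $p$. Ganguly, Hoffstein and Sengupta \cite{GHS} treated the weight aspect.

Hamieh and Tanabe \cite{HT,HT2} carried the last two results over to a totally real field $F$ of degree $n$. Let $\Fam$ be the set of primitive Hilbert cusp forms of weight $\bk\in2\mathbb N^n$, level $\q$ and trivial character. The main theorem of \cite{HT} says that two primitive forms $\g$ and $\g'$ coincide if, for infinitely many prime ideals $\q$, one has $L(\f\otimes\g,\frac12)=L(\f\otimes\g',\frac12)$ for \emph{every} $\f\in\Fam$. Over $\mathbb Q$ there are also effective results of this type \cite{HLN,MS,Pi}, and a version for prime power levels due to \c{C}i\c{c}ek and Hamieh \cite{CH}. These works recover the Fourier coefficients of $\g$ from a first moment, and so they assume equality throughout the twisting family.

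Our aim is to remove this assumption. We allow the central values to be known only on a subset of the family, about which nothing is assumed except its size. All forms below have even weights and trivial character; the weights and levels of $\g,\g',\g_i$ are otherwise arbitrary.

\begin{theorem}\label{thm:unique}
Let $\g$ and $\g'$ be primitive forms, and fix $\bk\in2\mathbb N^n$. Suppose that for infinitely many prime ideals $\q$ there is a constant $c_\q\in\C$ such that
\[L\left(\f\otimes\g,\tfrac12\right)=c_\q\, L\left(\f\otimes\g',\tfrac12\right)\]
for at least $59\%$ of the forms $\f\in\Fam$. Then $\g=\g'$.
\end{theorem}

An arbitrarily small proportion still leaves only boundedly many candidates. Put
\[\kappa=\left(\frac{153}{128}\right)^3-1=0.7078\ldots.\]

\begin{theorem}\label{thm:list}
Let $\g_1,\dots,\g_r$ be distinct primitive forms, and fix $\bk\in2\mathbb N^n$ and $0<\delta\le1$. Suppose that for infinitely many prime ideals $\q$ we have
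\[L\left(\f\otimes\g_1,\tfrac12\right)=\dots=L\left(\f\otimes\g_r,\tfrac12\right)\]
for at least $\delta|\Fam|$ forms $\f\in\Fam$. Then
\[r\le1+\frac{1-\delta}{\kappa\delta}<\frac{1.42}{\delta}.\]
\end{theorem}

Both theorems follow from the next one, which applies to each sufficiently large prime level separately.

\begin{theorem}\label{thm:main}
Let $\g_1,\dots,\g_r$ be distinct primitive forms, and fix $\bk\in2\mathbb N^n$ and $1\le d\le r$. As $\norm(\q)\to\infty$ through prime ideals, we have
\[\frac{\#\left\{\f\in\Fam:\ \left(L(\f\otimes\g_i,\tfrac12)\right)_{1\le i\le r}\in\cV\right\}}{|\Fam|}\le\frac1{1+\kappa d}+o(1),\]
uniformly over all linear subspaces $\cV\subset\C^r$ of codimension $d$.
\end{theorem}

Theorem~\ref{thm:unique} is the case $r=2$, $d=1$, since $1/(1+\kappa)=0.5855\ldots$. For Theorem~\ref{thm:list} we take $\cV$ to be the diagonal. The case $d=1$ shows more generally that every non-trivial linear combination of the $L(\f\otimes\g_i,\frac12)$ is non-zero for at least $41\%$ of the $\f$. The three theorems are unconditional and, as far as we know, new even for $F=\mathbb Q$. Over $\mathbb Q$, a positive proportion of non-vanishing for a single $\g$ is due to Kowalski, Michel and VanderKam \cite{KMV}.

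We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}. The idea is that central values attached to different $\g_i$ tend to have very different sizes. The size of $L(\f\otimes\g_i,\frac12)$ is governed by a sum over primes, and these $r$ sums behave like independent Gaussians of large variance. Hence $d$ linear relations force $d$ of the mollified central values to be nearly zero, and the first two mollified moments limit how often this happens. Comparing central values with prime sums in this way goes back to Radziwi\l\l{} and Soundararajan \cite{RS,RS2}. The closest earlier work is that of Bui, Evans, Lester and Pratt \cite{BELP}. Assuming the Generalized Riemann Hypothesis, they used a mollified central limit theorem to show that linear combinations of the central values of Dirichlet twists of two newforms are non-zero for a positive proportion of characters. The optimization of our mollifier has the same shape as Soundararajan's \cite{sound}.

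The main difficulty is the twisted mixed second moment over $F$, treated in Section~\ref{sec:second}. We use the regularized periods of Michel and Venkatesh \cite{MV}; see also Zacharias \cite{zach}. Dobrowolski \cite{dob} used them to evaluate an untwisted second moment for an everywhere unramified $\g$, and related twisted formulas over $\mathbb Q$ appear in \cite{AK,BK}. We need in addition test vectors that isolate the weight $\bk$ with no loss in the constant (Lemma~\ref{lem:test}), and a bound for a regularized product of Eisenstein series that is essentially uniform in the twist (Lemma~\ref{lem:reg}).

One expects Theorem~\ref{thm:unique} to hold with any positive proportion in place of $59\%$. We do not prove this; Theorem~\ref{thm:list} gives it only up to a bounded ambiguity. The full statement would imply that $L(\f\otimes\g,\frac12)$ and $L(\f\otimes\g',\frac12)$ almost never vanish together when $\g\ne\g'$, which seems out of reach at present. Our constant is $\kappa=(\frac54-\frac\vartheta2)^3-1$, where $\vartheta=\frac7{64}$ is the exponent towards the Ramanujan conjecture from \cite{BB}.

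\section{Notations and Preliminaries}

\subsection{The Base Field}
We write $\A$ for the ad\`ele ring of $F$, $\mathfrak D_F$ for the different, $\norm$ for the absolute norm, and $\psi$ for the standard character of $F\backslash\A$. For a prime ideal $\p$, let $\varpi_\p$ be a uniformizer and $y_\p$ a local generator of $\mathfrak D_F^{-1}$. Superscripts on an $L$-function indicate omitted Euler factors. Throughout, $\q$ is a prime ideal of large norm and
\[Q=\norm(\q),\qquad\cL=\log Q.\]
Limits are taken as $Q\to\infty$. Implied constants may depend on $\epsilon$ and on all data chosen independently of $\q$.

\subsection{Hilbert Modular Forms}
Let $G=\mathrm{PGL}_2$ and $[G]=G(F)\backslash G(\A)$. Put $n(b)=\left[\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right]$ and $a(y)=\left[\begin{smallmatrix}y&0\\0&1\end{smallmatrix}\right]$. Let $N=\{n(b)\}$, let $B$ be the upper triangular subgroup, and let $w_0$ be the Weyl element. The standard maximal compact subgroup $K=K_\infty\prod K_\p$ has volume $1$, and $K_0(\q)\subset K_\q$ is the usual subgroup of index $Q+1$. Right translation is denoted by $\Rt$, and the height is $H(n(b)a(y)k)=|y|$.

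Let $\xi_\p$ be the function on $G(F_\p)$ supported on $N(F_\p)a(y_\p)K_\p$ with $\xi_\p(n(b)a(y_\p)k)=\psi(b)$. At each place we give $N\backslash G$ a multiple of the measure $|y|^{-1}d^\times y\,dk$, chosen at $\p$ so that $\|\xi_\p\|_2=1$. Together with $\mathrm{vol}(F\backslash\A)=1$, this fixes the measure on $[G]$. Let $\xi_\infty$ be the lowest weight Whittaker function of the discrete series of weight $\bk$. It is square integrable on $N(F_\infty)\backslash G(F_\infty)$ because all $k_j\ge2$, and we scale it to have norm $1$.

The Hecke eigenvalues $C_\f(\m)$ of a primitive form are real, and its local components are tempered \cite{blasius}. In particular $|C_\f(\p)|\le2$. We scale $\f\in\Fam$ so that its Whittaker function is
\[W_\f=\xi_\infty\prod_\p W_{\f,\p},\qquad W_{\f,\p}(a(y_\p\varpi_\p^j))=C_\f(\p^j)\norm(\p)^{-j/2}\quad(j\ge0).\]

Let $\cH$ be the ring of real polynomials in variables $\lambda_\p$, one for each prime ideal. Define $\lambda(\m)\in\cH$ multiplicatively by $\lambda(\p)=\lambda_\p$ and $\lambda(\p^{j+1})=\lambda_\p\lambda(\p^j)-\lambda(\p^{j-1})$. We regard the $\lambda_\p$ as independent random variables with the Sato-Tate distribution on $[-2,2]$, and write $\E$ for the expectation. The $\lambda(\m)$ are then orthonormal. For $A=\sum a_\m\lambda(\m)$, the \emph{length} of $A$ is the largest $\norm(\m)$ with $a_\m\ne0$, and we set
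\[\|A\|=\sum_\m|a_\m|\norm(\m)^{-1/2}\sum_{\ic\mid\m}\norm(\ic).\]
This is the value of $\sum|a_\m|\lambda(\m)$ at $\lambda_\p=\norm(\p)^{1/2}+\norm(\p)^{-1/2}$. Both it and the length are submultiplicative. If $A$ does not involve $\lambda_\q$, then $A(\f)$ denotes its value at $\lambda_\p=C_\f(\p)$.

Let $\Rt(A)$ be the self-adjoint Hecke operator attached to $A$. It is convolution with a measure of total variation at most $\|A\|$. This measure is supported on double cosets of elements $a(y)$, where the finite id\`ele $y$ generates an integral ideal of norm at most the length of $A$. By the Hecke recursion, $\Rt(\lambda(\p^j))\xi_\p$ is supported on $N(F_\p)a(y_\p\varpi_\p^j)K_\p$ and equals $\norm(\p)^{-j/2}$ at $a(y_\p\varpi_\p^j)$. Hence, for $A,A'\in\R[\lambda_\p]$, and for $\g$ primitive and $\p$ prime to its level and to $\mathfrak D_F$, we have respectively
\begin{gather}
\langle\Rt(A)\xi_\p,\Rt(A')\xi_\p\rangle=\E[AA'],\label{eq:isometry}\\
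W_{\g,\p}H^s=\sum_{j\ge0}C_\g(\p^j)\norm(\p)^{-js}\,\Rt(\lambda(\p^j))\xi_\p.\label{eq:WH}
\end{gather}

\subsection{Petersson Trace Formula}
For $\f\in\Fam$ put
\[\omega_\f=\frac1{(Q+1)\|\f\|_2^2}.\]
This is the usual harmonic weight, the one for which the diagonal term of the Petersson formula is $1$. Indeed, let $\xi=\xi_\infty\prod\xi_\p$, with the factor at $\q$ restricted to $N(F_\q)K_0(\q)$. Then $\|\xi\|_2^2=\langle\xi,W_\f\rangle=(Q+1)^{-1}$, so $\omega_\f=|\langle\xi,W_\f\rangle|^2/(\|\xi\|_2^2\|\f\|_2^2)$. The Petersson formula for the trivial ideals is Parseval's identity for the Poincar\'e series of $\xi$, divided by its diagonal term $\|\xi\|_2^2$.

The next lemma records the estimates of \cite[Sections 6.2, 6.3]{HT} with their dependence on both ideals.

\begin{lemma}\label{lem:pet}
For integral ideals $\ia$ and $\ib$ with $\q\nmid\ib$, we have
\[\sum_{\f\in\Fam}\omega_\f C_\f(\ia)C_\f(\ib)=\one_{\ia=\ib}+O\left((Q\norm(\ia\ib))^\epsilon\left(\frac{\norm(\ia\ib)^{1/2}}{Q^{3/2}}+\frac1Q\right)\right).\]
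\end{lemma}

\begin{proof}
We use Trotabas' trace formula \cite[Theorem 5.5, Proposition 6.3]{trotabas}, Weil's bound, and $J_{k_j-1}(x)\ll\min(1,x)$. They show that the sum over an orthogonal basis of all cusp forms of weight $\bk$ and level $\q$ differs from $\one_{\ia=\ib}$ by
\[\ll\sum_{\ic\subset\q}\frac{\norm((\ib,\ic))^{1/2}}{\norm(\ic)^{1/2-\epsilon}}\sum_{\eta}\prod_{j=1}^n\min(1,\eta_jx^{1/n}),\qquad x=\frac{\norm(\ia\ib)^{1/2}}{\norm(\ic)}.\]
Here $\eta$ runs over the totally positive units. Following Luo \cite[p.~136]{luo1}, we use $\min(1,y)\le y^{1-\epsilon}$ if $\eta_j>1$ and $\min(1,y)\le y$ otherwise. Since $\sum_\eta\prod_{\eta_j>1}\eta_j^{-\epsilon}$ converges, the inner sum is $O(x+x^{1-\epsilon})$. Summing over $\ic$ gives the first error term. The oldforms come from the finitely many primitive forms of level one. The explicit orthogonal basis in \cite[Section 6.3]{HT} shows that they contribute $O((Q\norm(\ia\ib))^\epsilon/Q)$ when $\q\nmid\ib$.
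\end{proof}

In particular, every $A\in\cH$ of length less than $Q$ satisfies
\begin{equation}\label{eq:zeroth}
\sum_{\f\in\Fam}\omega_\f A(\f)=\E[A]+O(\|A\|Q^{-1+\epsilon}).
\end{equation}

\subsection{Eisenstein Series}
For a function $\varphi$ on $\cY=N(\A)B(F)\backslash G(\A)$, put
\[E(\varphi)(h)=\sum_{\gamma\in B(F)\backslash G(F)}\varphi(\gamma h).\]
A $K$-finite function $\varphi$ on $(B(\A)\cap K)\backslash K$ has an extension $\varphi_s(n(b)a(y)k)=|y|^s\varphi(k)$, and $I(s)$ denotes the space of these extensions. The series $E(\varphi_s)$ is defined by meromorphic continuation from $\Re(s)>1$. We use the following standard facts; see \cite{GJ2} for the first three.

\begin{enumerate}
\item[(E1)] $E(\varphi_s)$ is holomorphic near $s=\frac12$ and has at most a simple pole at $s=1$. Its constant term is $\varphi_s+(\mathcal M(s)\varphi)_{1-s}$, where $\mathcal M(s)$ commutes with $K$ and $\mathcal M(\frac12)=-1$.
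\item[(E2)] There is $c_0\in(0,1)$ such that every point of $[G]$ has a representative with $H\ge c_0$. In that region $E(\varphi_s)$ differs from its constant term by $O(H^{-2})$, locally uniformly in $s$ away from the poles. Also $H(h)H(\gamma h)\le1$ for $\gamma\in G(F)\smallsetminus B(F)$, and $\int_\A H(w_0n(b))^{1+\epsilon}db<\infty$.
\item[(E3)] Let $\varphi$ be bounded and compactly supported on $\cY$, and left invariant under the $a(y)$ with $|y|=1$. Then $E(\varphi)$ minus its mean value has norm $O(\|\varphi\|_{L^2(\cY)})$ in $L^2([G])$. This follows from the Plancherel formula and the unitarity of $\mathcal M(s)$ on $\Re(s)=\frac12$.
\item[(E4)] Put $a_\q=a(\varpi_\q^{-1})$. Let $\Phi,\Psi\in L^2([G])$ be $K_\q$-invariant, with $\Psi$ orthogonal to all $\chi\circ\det$, $\chi^2=1$. The spectral decomposition and the bound $\vartheta\le\frac7{64}$ of \cite{BB} give
\[\Big|\int_{[G]}\Phi\cdot\Rt(a_\q)\Psi\Big|\le2Q^{-25/64}\|\Phi\|_2\|\Psi\|_2.\]
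\end{enumerate}

\section{Rankin-Selberg Convolution}\label{sec:RS}

Let $\g$ be primitive of weight $\boldsymbol l$ and level $\n$ prime to $\q$. For $\f\in\Fam$, the function
\[L(\f\otimes\g,s)=\zeta_F^{\n\q}(2s)\sum_\m\frac{C_\f(\m)C_\g(\m)}{\norm(\m)^s}\]
has the entire completion $Q^s\gamma_\g(s)L(\f\otimes\g,s)$, which is invariant under $s\mapsto1-s$ (see \cite[Section 2]{HT}). Here
\[\gamma_\g(s)=\left(\frac{\norm(\mathfrak D_F^2\n)}{(2\pi)^{2n}}\right)^s\prod_{j=1}^n\Gamma\left(s+\frac{|k_j-l_j|}2\right)\Gamma\left(s-1+\frac{k_j+l_j}2\right).\]
The Euler factor at $\p\ne\q$ is the value at $\f$ of a function $L_{\g,\p}(s)$ of $\lambda_\p$. With $C=C_\g(\p)$ and $z=\norm(\p)^{-s}$, we have
\begin{equation}\label{eq:euler}
L_{\g,\p}(s)^{-1}=1-C\lambda_\p z+(\lambda_\p^2+C^2-2)z^2-C\lambda_\p z^3+z^4\qquad(\p\nmid\n),
\end{equation}
while $L_{\g,\p}(s)^{-1}=1-C\lambda_\p z+C^2z^2$ for $\p\mid\n$.

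Now fix distinct primitive forms $\g_1,\dots,\g_r$, and write $C_i=C_{\g_i}$. Let $S$ be a fixed finite set of prime ideals. We require it to contain the divisors of $\mathfrak D_F$ and of the levels of the $\g_i$, and all primes of norm below a large constant depending on $r$. Let $\cH^S=\R[\lambda_\p:\p\notin S]$, and put
\[L_i(\f)=L^S\left(\f\otimes\g_i,\tfrac12\right)\in\R.\]
The omitted Euler factors are bounded above and below, so $|L_i(\f)|\asymp|L(\f\otimes\g_i,\frac12)|$.

The function $L^S(\g_i\otimes\g_j,s)$ has a simple pole at $s=1$ if $i=j$. Otherwise it is holomorphic and non-zero there \cite{shahidi}. Taking its logarithm at $s=1+1/\log X$ gives
\begin{equation}\label{eq:mertens}
\sum_{\p\notin S,\ \norm(\p)\le X}\frac{C_i(\p)C_j(\p)}{\norm(\p)}=\delta_{ij}\log\log X+O(1).
\end{equation}

Our main terms will be expressed through the formal products
\[\LL_i(a)=\prod_{\p\notin S}L_{\g_i,\p}\left(\frac12+\frac a\cL\right),\]
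in which the factor at $\q$ is also given by \eqref{eq:euler}. Put $\alpha=a/\cL$ and $\beta=b/\cL$. For $A\in\cH^S$ and $\Re(a),\Re(b)>0$, we define $\E[A\LL_i(a)]$ and $\E[A\LL_i(a)\LL_j(b)]$ by taking expectations prime by prime. For $A=1$ these are
\[\zeta_F^S(1+2\alpha)\quad\text{and}\quad\zeta_F^S(1+2\alpha)\zeta_F^S(1+2\beta)\frac{L^S(\g_i\otimes\g_j,1+\alpha+\beta)}{\zeta_F^S(2+2\alpha+2\beta)}.\]
A general $A$ affects only finitely many factors, so both expectations continue meromorphically. The symbols $\mean_a$ and $\mean_{a,b}$ denote mean values over the circles $|a|=\frac14$ and $|b|=\frac12$.

\section{Proof of Main Result}\label{sec:proof}

We first replace the counting measure by a modified harmonic measure. The following proposition is proved in Section~\ref{sec:weights}.

\begin{proposition}\label{prop:weights}
For every $\eta>0$ there is $U\in\cH$, independent of $\q$, such that $\E[U^2]=1$ and
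\[\limsup\sum_{\f\in\Fam}\left|\frac1{|\Fam|}-\omega_\f U(\f)^2\right|\le\eta.\]
\end{proposition}

Fix any $U\in\cH$ with $\E[U^2]=1$, and enlarge $S$ to contain the primes occurring in $U$. For a function $Y$ on $\Fam$, put
\[\Av(Y)=\sum_{\f\in\Fam}\omega_\f U(\f)^2Y(\f).\]
The \emph{mass} of a subset of $\Fam$ is the average of its indicator function. Define $X$ and $\sigma>0$ by $\log X=\cL/(\log\cL)^2$ and $\sigma^2=\log\log X$, so that $\sigma^2\sim\log\cL$. Let
\[P_i=\sum_{\p\notin S,\ \norm(\p)\le X}\frac{C_i(\p)\lambda_\p}{\sqrt{\norm(\p)}},\qquad\bP=(P_1,\dots,P_r).\]
We write $\bZ$ for a standard Gaussian vector in $\R^r$. Sections~\ref{sec:first} to \ref{sec:average} are devoted to the next proposition.

\begin{proposition}\label{prop:main}
Let $0<\kappa'<\kappa$. There are $M_1,\dots,M_r\in\cH^S$, depending on $\q$, such that the functions $Y_i(\f)=L_i(\f)M_i(\f)$ have the following properties. Here $T,T_1,\dots,T_r$ are any fixed real polynomials on $\R^r$.
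\begin{enumerate}
\item[(a)] $\Av(T(\bP/\sigma))\to\E[T(\bZ)]$.
\item[(b)] $\Av(T(\bP/\sigma)Y_i)\to\E[T(\bZ)]$.
\item[(c)] We have
\[\limsup\Av\Big(\Big(\sum_iT_i(\bP/\sigma)Y_i\Big)^2\Big)\le\E\Big[\Big(\sum_iT_i(\bZ)\Big)^2+\frac1{\kappa'}\sum_iT_i(\bZ)^2\Big].\]
\item[(d)] Outside a set of mass $o(1)$, we have for all $i$
\[|L_i(\f)|\le\sigma^6\cL^{1/2}e^{P_i(\f)},\qquad|M_i(\f)|\le\sigma^6\cL^{-1/2}e^{-P_i(\f)}.\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take any sequence of primes $\q$ with $Q\to\infty$, and subspaces $\cV_\q$ of codimension $d$. Let $\mathcal C_\q$ be the set of $\f$ whose vector of central values lies in $\cV_\q$. By Proposition~\ref{prop:weights}, it suffices to show, for every $U$ and $\kappa'$, that each limit point of the mass of $\mathcal C_\q$ is at most $1/(1+\kappa'd)$. We may pass to subsequences freely.

Let $\nu_\q$ be the distribution of $(\bP/\sigma,Y_1,\dots,Y_r)$ under $\Av$, and let $\nu'_\q\le\nu_\q$ be the part coming from $\mathcal C_\q$. By (a) and (c) these measures are tight. We may therefore assume that they converge weakly to measures $\nu'\le\nu$ on $\R^r\times\R^r$. By (a) and the method of moments, the first marginal of $\nu$ is standard Gaussian, so we denote the coordinates by $(\bZ,Y_1,\dots,Y_r)$. We claim that
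\begin{equation}\label{eq:limit}
\begin{split}
\int T_i(\bZ)Y_i\,d\nu&=\E[T_i(\bZ)],\\
\int\Big(\sum_iT_i(\bZ)Y_i\Big)^2d\nu&\le\E\Big[\Big(\sum_iT_i(\bZ)\Big)^2+\frac1{\kappa'}\sum_iT_i(\bZ)^2\Big]
\end{split}
\end{equation}
for all bounded measurable $T_i$. For polynomials, the first relation follows from (b) and the uniform integrability given by (c). The second follows from (c) by lower semicontinuity. Polynomials are dense in $L^2$ of the Gaussian measure, so the claim follows from the Cauchy-Schwarz inequality and Fatou's lemma.

Write $\cV_\q$ as the kernel of a $d\times r$ matrix. For $I\subset\{1,\dots,r\}$ with $|I|=d$, let $\Delta_I$ be the corresponding minor, scaled so that $\max_I|\Delta_I|=1$. We may assume that $\sigma^{-1}\log|\Delta_I|$ tends to some $e_I\in[-\infty,0]$. For finite $e_I$ put
\[\Omega_I=\Big\{\boldsymbol x\in\R^r:\ e_I+\sum_{i\in I}x_i>e_J+\sum_{j\in J}x_j\ \text{ for all }J\ne I\Big\}.\]
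These open sets are disjoint and cover $\R^r$ apart from finitely many hyperplanes.

Let $\mathcal K\subset\Omega_I$ be compact and let $i\in I$. For $\f\in\mathcal C_\q$, Cramer's rule gives
\[\Delta_IL\left(\f\otimes\g_i,\tfrac12\right)=\sum_{j\notin I}\pm\Delta_{(I\smallsetminus\{i\})\cup\{j\}}L\left(\f\otimes\g_j,\tfrac12\right).\]
If moreover $\f$ satisfies (d) and $\bP(\f)/\sigma\in\mathcal K$, it follows that
\[|Y_i(\f)|\ll\sigma^{12}\sum_{j\notin I}\frac{|\Delta_{(I\smallsetminus\{i\})\cup\{j\}}|}{|\Delta_I|}e^{P_j(\f)-P_i(\f)}\ll\sigma^{12}e^{-c\sigma}\]
for some $c=c(\mathcal K)>0$. The right side tends to zero. Hence, $\nu'$-almost everywhere, $\bZ\in\Omega_I$ implies that $Y_i=0$ for all $i\in I$.

Let $T_i$ be the indicator function of $\bigcup_{I\ni i}\Omega_I$, and let $Y=\sum_iT_i(\bZ)Y_i$. Then $\nu'$ is concentrated on $\{Y=0\}$. Since $\sum T_i=\sum T_i^2=d$ almost everywhere, \eqref{eq:limit} gives $\int Y\,d\nu=d$ and $\int Y^2d\nu\le d^2+d/\kappa'$. By the Cauchy-Schwarz inequality,
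\[\nu'(\R^r\times\R^r)\le\nu(Y=0)\le1-\frac{d^2}{d^2+d/\kappa'}=\frac1{1+\kappa'd}.\qedhere\]
\end{proof}

\section{Application of Petersson Trace Formula}\label{sec:first}

The first moment is evaluated as in \cite{HT}, except that the twist now grows with $\q$.

\begin{lemma}\label{lem:first}
There are functions $c_i(a)$, tending to $1$ uniformly on $|a|=\frac14$, such that every $A\in\cH^S$ of length less than $Q^{1/2}$ satisfies
\[\Av(AL_i)=2\mean_a\,c_i(a)e^a\,\E[A\LL_i(a)]+O(\|A\|Q^{-1/2+\epsilon}).\]
\end{lemma}

\begin{proof}
Let $\g=\g_i$ have level $\n$. The functional equation gives
\begin{gather*}
L\left(\f\otimes\g,\tfrac12\right)=2\sum_\ia\frac{C_\f(\ia)C_\g(\ia)}{\sqrt{\norm(\ia)}}V\left(\frac{\norm(\ia)}Q\right),\\
V(y)=\frac1{2\pi i}\int_{(1)}\frac{\gamma_\g(\frac12+\alpha)}{\gamma_\g(\frac12)}\zeta_F^{\n\q}(1+2\alpha)y^{-\alpha}\frac{d\alpha}\alpha.
\end{gather*}
Shifting the contour shows that $V(y)\ll y^{-\epsilon}(1+y)^{-3}$, and that $V(y)$ equals the residue at $\alpha=0$ up to $O(y^{1/2-\epsilon})$. Write
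\[AU^2\prod_{\p\in S}L_{\g,\p}(\tfrac12)^{-1}=\sum_\ib a_\ib\lambda(\ib).\]
This element of $\cH$ has length $O(Q^{1/2})$ and norm $O(\|A\|)$. Lemma~\ref{lem:pet} therefore gives
\[\Av(AL_i)=2\sum_\ib\frac{a_\ib C_\g(\ib)}{\sqrt{\norm(\ib)}}V\left(\frac{\norm(\ib)}Q\right)+O(\|A\|Q^{-1/2+\epsilon}).\]
Within the same error we replace $V$ by the residue, which we write as a mean value over $\alpha=a/\cL$. Then $Q^\alpha=e^a$ and $\gamma_\g(\frac12+\alpha)/\gamma_\g(\frac12)\to1$. By orthonormality,
\begin{multline*}
\zeta_F^{\n\q}(1+2\alpha)\sum_\ib\frac{a_\ib C_\g(\ib)}{\norm(\ib)^{1/2+\alpha}}\\
=(1-Q^{-1-2\alpha})\,\E\Big[U^2\prod_{\p\in S}\frac{L_{\g,\p}(\frac12+\alpha)}{L_{\g,\p}(\frac12)}\Big]\,\E[A\LL_i(a)].
\end{multline*}
The first two factors on the right are independent of $A$ and tend to $1$.
\end{proof}

\section{The Twisted Second Moment}\label{sec:second}

\begin{proposition}\label{prop:second}
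Fix $\eta>0$. For large $Q$ there are functions $c_{ij}(a,b)$ with $|c_{ij}-1|\le\eta$ such that all $A_1,\dots,A_r\in\cH^S$ of length less than $Q^{1/2}$ satisfy
\begin{multline*}
\Av\Big(\Big(\sum_iA_iL_i\Big)^2\Big)\le4\,\Re\sum_{i,j}\mean_{a,b}\,c_{ij}(a,b)e^{a+b}\,\E[A_iA_j\LL_i(a)\LL_j(b)]\\
+O\left(Q^{-25/64+\epsilon}\max_i\|A_i\|^2\right).
\end{multline*}
\end{proposition}

\subsection{Test Vectors}
Let $\pi_i$ be the representation generated by $\g_i$. A subscript $S$ refers to the product over $S$ and the infinite places.

\begin{lemma}\label{lem:test}
For each $i$ there are finitely many $K_S$-finite Whittaker functions $W_{i,\mu}$ of $\pi_{i,S}$, and $K_S$-finite functions $\varphi^{i,\mu}$ on $(B\cap K_S)\backslash K_S$, such that
\[\Theta_i:=\sum_\mu W_{i,\mu}\varphi^{i,\mu}_{1/2}=(\xi_\infty+\xi_i')\cdot\Rt(U)\prod_{\p\in S}\xi_\p,\]
where $\xi_i'$ is orthogonal to $\xi_\infty$ and $\|\xi_i'\|_2^2\le\eta/2$.
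\end{lemma}

\begin{proof}
Let $\p\in S$. The span of the local products $W\varphi_{1/2}$ is stable under $G(F_\p)$, so it is enough to show that it contains $\xi_\p$. By the theory of the Kirillov model, there is $W$ such that $W(a(y))$ is the indicator function of $|y|=|y_\p|$. Let $K'$ be an open normal subgroup of $K_\p$ fixing $W$, and let $\varphi$ be the indicator function of $(B\cap K_\p)K'$. Then $W\varphi_{1/2}=|y_\p|^{1/2}\xi_\p\one_{BK'}$. Its average under $K_\p$ is a non-zero multiple of $\xi_\p$.

At infinity it is enough to show that the products $W\varphi_{1/2}$ span a dense subspace of $L^2(N\backslash G,\psi)$. We can then approximate $\xi_\infty$ and rescale. Recall that $W\mapsto W(a(\cdot))$ identifies the unitary representation $\pi_{i,\infty}$ with $L^2(F_\infty^\times,d^\times y)$. In particular the products are square integrable. Suppose that $\Xi$ is orthogonal to all of them. For each $K_\infty$-finite $W$, the function
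\[k\longmapsto\int_{F_\infty^\times}W(a(y)k)\overline{\Xi(a(y)k)}\,|y|^{-1/2}d^\times y\]
lies in $L^2((B\cap K_\infty)\backslash K_\infty)$ and is orthogonal to every $\varphi$. So it vanishes almost everywhere. The $K_\infty$-finite vectors form a dense $K_\infty$-stable subspace of countable dimension. Hence, for almost every $k$, the function $\Xi(a(y)k)|y|^{-1/2}$ is orthogonal to all of $L^2(F_\infty^\times)$. Thus $\Xi=0$.
\end{proof}

Extend $\varphi^{i,\mu}$ to $K$ so that it is $K_\p$-invariant for $\p\notin S$. Let $\g_{i,\mu}\in\pi_i$ be the cusp form with Whittaker function $W_{i,\mu}\prod_{\p\notin S}W_{\g_i,\p}$. These data do not depend on $\q$. Define
\[\cF_i(\alpha)=\zeta_F^S(1+2\alpha)\sum_\mu\g_{i,\mu}\cdot\Rt(a_\q)E\big(\varphi^{i,\mu}_{1/2+\alpha}\big).\]
The Eisenstein series vanish at $\alpha=0$ by (E1). So $\cF_i$ is holomorphic near $0$, with values in $L^2([G])$.

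For $\f\in\Fam$ we compute $\langle\cF_i(\alpha),\f\rangle$ by unfolding to $N(\A)\backslash G(\A)$. Put $s=\frac12+\alpha$. By \eqref{eq:WH}, a prime $\p\notin S\cup\{\q\}$ contributes, together with its zeta factor, the Euler factor of $L(\f\otimes\g_i,s)$. The integral over $S$ and infinity converges absolutely for $\Re(s)>0$ by temperedness. At $s=\frac12$ it equals $U(\f)$, by Lemma~\ref{lem:test}. At $\q$ we have
\begin{equation}\label{eq:heightq}
H(ka_\q)=\begin{cases}Q&\text{if }k\in K_0(\q),\\Q^{-1}&\text{if }k\in K_\q\smallsetminus K_0(\q).\end{cases}
\end{equation}
Thus $\Rt(a_\q)H^s=Q^{-s}H^s+(Q^s-Q^{-s})H^s\one_{BK_0(\q)}$. The first term contributes nothing, since $\f$ is new at $\q$. The second, multiplied by the zeta factor $(1-Q^{-2s})^{-1}$, contributes
\[\frac{Q^s}{Q+1}\sum_{j\ge0}C_\f(\q^j)C_i(\q^j)Q^{-js}.\]
The last sum is the Euler factor at $\q$. Hence
\[\langle\cF_i(0),\f\rangle=\frac{Q^{1/2}}{Q+1}U(\f)L_i(\f).\]
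Bessel's inequality and the mean value property of holomorphic functions now give
\begin{equation}\label{eq:bessel}
\begin{split}
\frac Q{Q+1}\Av\Big(\Big(\sum_iA_iL_i\Big)^2\Big)&\le\Big\|\sum_i\Rt(A_i)\cF_i(0)\Big\|_2^2\\
&=\sum_{i,j}\mean_{a,b}\big\langle\Rt(A_iA_j)\cF_i(\alpha),\cF_j(\bar\beta)\big\rangle,
\end{split}
\end{equation}
where $\alpha=a/\cL$ and $\beta=b/\cL$. Note that $|\alpha|$, $|\beta|$ and $|\alpha\pm\beta|$ all lie between $1/(4\cL)$ and $1/\cL$.

The last inner product is a linear combination of integrals
\begin{equation}\label{eq:period}
\int_{[G]}\Phi\cdot\Rt(a_\q)\Psi,\qquad\Phi=\Rt(x)\g_{i,\mu}\cdot\overline{\g_{j,\mu'}},\quad\Psi=\Rt(x)E(\varphi_{1/2+\alpha})\cdot E(\varphi'_{1/2+\beta}).
\end{equation}
Here $\varphi=\varphi^{i,\mu}$, $\varphi'=\overline{\varphi^{j,\mu'}}$ and $x=a(y)$. The finite id\`ele $y$ is trivial on $S\cup\{\q\}$ and generates an integral ideal of norm $m<Q$. The absolute values of the coefficients add up to $O(\cL^2\|A_i\|\|A_j\|)$.

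\subsection{Error Term}
Write the constant terms of $E(\varphi_{1/2+\alpha})$ and $E(\varphi'_{1/2+\beta})$ as $\varphi_++\varphi_-$ and $\varphi'_++\varphi'_-$, with $\varphi_\pm\in I(\frac12\pm\alpha)$ and $\varphi'_\pm\in I(\frac12\pm\beta)$. As in \cite{MV}, put
\[\Psi_0=\Psi-\sum_{\pm,\pm}E\left(\Rt(x)\varphi_\pm\cdot\varphi'_\pm\right),\]
where the sum has four terms.

\begin{lemma}\label{lem:reg}
We have $\|\Psi_0\|_2\ll Q^\epsilon$, uniformly in $x$, $a$ and $b$. Moreover, $\Psi_0$ is orthogonal to every $\chi\circ\det$ with $\chi^2=1$.
\end{lemma}

\begin{proof}
Put $H_x(h)=H(hx)$ and $\rho=(HH_x)^{1/2}$. The Iwasawa decomposition and the formula for the spherical function give
\begin{equation}\label{eq:Hx}
m^{-1}\le H_x/H\le m,\qquad\int_KH_x=1,\qquad\int_KH_x^{1/2}\ll m^{-1/2+\epsilon}.
\end{equation}
For $\phi\in I(0)$ and a function $\Xi$ on $(0,\infty)$, a change of variable gives
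\begin{equation}\label{eq:coarea}
\int_\cY\phi\,\Xi(\rho)=c_F\int_K\phi H_x^{1/2}\,dk\int_0^\infty\Xi(y)\frac{dy}{y^2}.
\end{equation}

\emph{Step 1: truncating the four Eisenstein series.} Each product $\Rt(x)\varphi_\pm\cdot\varphi'_\pm$ has the form $\phi\rho^{1+s}$ with $s=\pm\alpha\pm\beta$ and $\phi\in I(0)$. We have $\phi\ll1$ by \eqref{eq:Hx}, because $m^{1/\cL}\le e$. We claim that
\begin{equation}\label{eq:trunc}
\left\|E(\phi\rho^{1+s})-E(\phi\rho^{1+s}\one_{\rho>\sqrt m})\right\|_2\ll Q^\epsilon.
\end{equation}
Keep $\phi$ fixed and let $s$ vary. The first series is meromorphic in $s$, since $\rho$ takes finitely many values on $K$. If $\rho>\sqrt m$, then $H>1$ and $H_x>1$. So by (E2) the second series has at most one non-zero term, and it is entire. For $\Re(s)>0$ their difference is
\[\sum_{j\ge0}E\left(\phi\rho^{1+s}\one_{2^{-j-1}\sqrt m<\rho\le2^{-j}\sqrt m}\right).\]
By \eqref{eq:coarea}, the mean values of the terms add up to a constant multiple of
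\[\frac{m^{s/2}}s\int_K\phi H_x^{1/2}.\]
By (E3), \eqref{eq:Hx} and \eqref{eq:coarea}, the $j$th term minus its mean value has norm
\[\ll(2^{-j}\sqrt m)^{1/2+\Re(s)}m^{-1/4+\epsilon}.\]
The sum of these parts is thus a holomorphic $L^2$-valued function on $\Re(s)>-\frac12$. By analytic continuation the decomposition holds at $s=\pm\alpha\pm\beta$. Since $|s|\asymp1/\cL$ there, \eqref{eq:trunc} follows.

It remains to bound $\Psi_1$, the difference between $\Psi$ and the sum of the four truncated series.

\emph{Step 2: points having a representative with $\rho>\sqrt m$.} At such a representative, the truncated series add up to the product of the two constant terms. Since $H_x^{1/\cL}\ll H$ and $H^{1/\cL}\ll H_x$ there, (E2) gives
\[|\Psi_1|^2\ll H_xH^{-2}+HH_x^{-2}.\]
The integral of the first term over the part $H>1$ of $\cY$ is $\ll\int_KH_x=1$. The second term is treated in the same way after substituting $h\mapsto hx^{-1}$.

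\emph{Step 3: the remaining points.} Here $\Psi_1=\Psi$, and $\rho(\gamma h)\le\sqrt m$ for all $\gamma\in G(F)$. In particular all the heights $H(\gamma h)$ and $H_x(\gamma h)$ are at most $m$. By (E2),
\[|\Psi(h)|^2\ll\sum_{\substack{\gamma,\gamma'\in B(F)\backslash G(F)\\H_x(\gamma h)\ge c_0,\ H(\gamma'h)\ge c_0}}H_x(\gamma h)H(\gamma'h).\]
After integration, the terms with $\gamma=\gamma'$ contribute at most $\int_\cY\rho^2\one_{\rho\le\sqrt m}$. This is $O(m^\epsilon)$ by \eqref{eq:Hx} and \eqref{eq:coarea}.

The group $G(F)$ acts transitively on pairs of distinct cosets, with stabilizer $a(F^\times)$. So the other terms contribute at most
\[\int_{a(F^\times)\backslash G(\A)}H_x(h)H(w_0h)\one_{H_x(h)\ge c_0}\one_{H(w_0h)\ge c_0}\,dh.\]
Write $h=a(y)n(b)k$, so that $dh$ is a multiple of $d^\times y\,db\,dk$. Then $H_x(h)=|y|H_x(k)$ and $H(w_0h)=|y|^{-1}H(w_0n(b))$. The two conditions become
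\[c_0/H_x(k)\le|y|\le H(w_0n(b))/c_0.\]
As $H(w_0n(b))\le1$, they confine $y\in F^\times\backslash\A^\times$ to a set of measure $O(\log2m)$. They also force $H(w_0n(b))\ge c_0^2/m$. The integral is therefore
\[\ll m^\epsilon\log(2m)\int_KH_x\,dk\int_\A H(w_0n(b))^{1+\epsilon}db\ll m^{2\epsilon}.\]
This proves the bound for $\|\Psi_0\|_2$.

\emph{Step 4: orthogonality.} The function $\Psi_0$ depends bilinearly on the pair $(\Rt(x)\varphi_{1/2+\alpha},\varphi'_{1/2+\beta})$. The same construction applies to every pair in $I(\frac12+\alpha)\times I(\frac12+\beta)$. It commutes with translation by finite ad\`eles, and by (E2) it always yields an integrable function. Hence $\int_{[G]}\Psi_0\cdot\chi\circ\det$ is a bilinear form which transforms by $\chi\circ\det$ under $G(F_\p)$, where $\p$ is any fixed prime. For large $Q$ the local principal series $I_\p(\frac12+\alpha)\otimes\chi_\p$ and $I_\p(\frac12+\beta)$ are irreducible. They are not contragredient to each other, because $\alpha$ and $\beta$ are small and $\alpha\ne\pm\beta$. So the form is zero.
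\end{proof}

The function $\Phi$ in \eqref{eq:period} is bounded uniformly in $x$, and both $\Phi$ and $\Psi_0$ are $K_\q$-invariant. By (E4) and Lemma~\ref{lem:reg}, the functions $\Psi_0$ contribute $O(Q^{-25/64+\epsilon}\max_i\|A_i\|^2)$ to \eqref{eq:bessel}.

\subsection{Main Term}
We now replace $\Psi$ in \eqref{eq:period} by each of the four Eisenstein series. We unfold when the parameters have large real part, keeping the restrictions of $\varphi_\pm$ and $\varphi'_\pm$ to $K$ fixed, and then continue analytically.

Take first the signs $(+,+)$, and sum over $x$, $\mu$ and $\mu'$. The result is a product of local integrals over $N\backslash G$.
\begin{itemize}
\item The integral over $S$ and infinity is holomorphic near $\alpha=\beta=0$. So it equals $\langle\Theta_i,\Theta_j\rangle+O(1/\cL)$.
\item At $\q$ the Whittaker functions are spherical. By \eqref{eq:heightq}, the translation by $a_\q$ multiplies the unramified integral by
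\[\int_{K_\q}H(ka_\q)^{1+\alpha+\beta}dk=\frac{Q^{1+\alpha+\beta}+Q^{-\alpha-\beta}}{Q+1}=e^{a+b}(1+O(1/Q)).\]
\item What remains is the pairing of $\Rt(A_iA_j)\prod_{\p\notin S}W_{\g_i,\p}H^{1/2+\alpha}$ with $\prod_{\p\notin S}W_{\g_j,\p}H^{1/2+\bar\beta}$. After multiplication by $\zeta_F^S(1+2\alpha)\zeta_F^S(1+2\beta)$, it equals $\E[A_iA_j\LL_i(a)\LL_j(b)]$, by \eqref{eq:isometry} and \eqref{eq:WH}.
\end{itemize}
Hence the signs $(+,+)$ contribute
\begin{equation}\label{eq:plusplus}
\left(\langle\Theta_i,\Theta_j\rangle+O(1/\cL)\right)e^{a+b}\,\E[A_iA_j\LL_i(a)\LL_j(b)],
\end{equation}
where the first factor does not depend on $A_i$ or $A_j$.

Changing the first sign replaces $\alpha$ by $-\alpha$ in the local integrals. It also replaces $\varphi$ by $\mathcal M(\frac12+\alpha)\varphi$, which is $-\varphi+O(1/\cL)$ in a fixed finite-dimensional space of functions on $K_S$. On the other hand,
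\[\zeta_F^S(1+2\alpha)=-\zeta_F^S(1-2\alpha)(1+O(1/\cL)).\]
The two minus signs cancel, and we obtain an expression of the form \eqref{eq:plusplus} with $-a$ in place of $a$. The same applies to the second sign. The mean over $a$ and $b$ is invariant under these sign changes, so the four terms may be combined. Finally,
\[|\langle\Theta_i,\Theta_j\rangle-1|=|\langle\xi_i',\xi_j'\rangle|\le\eta/2\]
by Lemma~\ref{lem:test}, \eqref{eq:isometry} and $\E[U^2]=1$. This proves Proposition~\ref{prop:second}.

\section{Asymptotic Formulas for Mollified Averages}\label{sec:average}

\subsection{The Mollifier}
Choose $0<\theta<\frac{25}{128}$ with $(1+\theta)^3-1>\kappa'$. Choose a real $w\in C_c^\infty(\R)$, vanishing on $[\theta,\infty)$, such that
\begin{equation}\label{eq:w}
w(0)-w'(0)=\int_0^\theta(1+y)w''(y)\,dy=1,\qquad\frac13\int_0^\theta w''(y)^2dy\le\frac1{\kappa'}.
\end{equation}
This is possible: take $w''$ close in $L^2(0,\theta)$ to $3(1+y)/((1+\theta)^3-1)$.

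Define $\mu_i(\m)\in\cH^S$ by $\prod_{\p\notin S}L_{\g_i,\p}(s)^{-1}=\sum_\m\mu_i(\m)\norm(\m)^{-s}$, and put
\[M_i=\sum_\m\frac{\mu_i(\m)}{\sqrt{\norm(\m)}}\,w\left(\frac{\log\norm(\m)}\cL\right).\]
By \eqref{eq:euler}, $\mu_i(\m)$ has length at most $\norm(\m)$, and $\|\mu_i(\m)\|\ll\norm(\m)^{1/2+\epsilon}$. So $M_i$ has length at most $Q^\theta$, and $\|M_i\|\ll Q^{\theta+\epsilon}$. The transform $\tilde w(u)=\int_\R w(y)e^{uy}dy$ decays rapidly on vertical lines, and coefficient by coefficient we have
\begin{equation}\label{eq:mellin}
M_i=\frac1{2\pi i}\int_{(1)}\frac{\tilde w(u)}{\LL_i(u)}\,du.
\end{equation}

\subsection{Euler Products}
Let $|a|=\frac14$, $|b|=\frac12$ and $\Re(u)=\Re(v)=1$, and put $D=2+|u|+|v|$. We need the five products $\cZ_0=1$ and
\begin{gather*}
\cZ_1=\frac{\LL_i(a)}{\LL_i(u)},\qquad\cZ_2=\frac{\LL_i(a)\LL_j(b)}{\LL_i(u)\LL_j(v)},\\
\cZ_3=\LL_i(a)\LL_i(b),\qquad\cZ_4=\frac1{\LL_i(u)\LL_i(v)}.
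\end{gather*}
We define $\E[A\cZ_\nu]$ by expanding the reciprocals as Dirichlet series and applying the definition in Section~\ref{sec:RS} to each term. The series converge absolutely: at a prime $\p$ not occurring in $A$, the non-trivial terms have relative size $O(\norm(\p)^{-1-1/(2\cL)})$. In particular \eqref{eq:mellin} may be inserted under $\E$.

\begin{lemma}\label{lem:euler}
\textup{(i)} We have $\E[\cZ_1],\E[\cZ_2]\ll D^{O(1)}$, $\E[\cZ_3]\ll\cL^3$ and $\E[\cZ_4]\ll\cL D^{O(1)}$. For fixed $a,b,u,v$, we have
\[\E[\cZ_1]\to\frac{a+u}{2a},\qquad\E[\cZ_2]\to\frac{(a+u)(b+v)}{4ab}\left(1+\delta_{ij}\frac{(a-u)(b-v)}{(a+b)(u+v)}\right).\]

\textup{(ii)} Let $(d_0,\dots,d_4)=(0,0,0,2,-2)$. For $\bt\in\C^r$ with $|\bt|\le4$, we have
\[\E[e^{\bt\cdot\bP}\cZ_\nu]=\E[\cZ_\nu]\exp\left(\sigma^2\left(\tfrac12\bt\cdot\bt+d_\nu t_i\right)+O(|\bt|\log D)\right).\]
\end{lemma}

\begin{proof}
Put $\Lambda(z)=\zeta_F^S(1+z/\cL)$, $\Lambda_{ij}(z)=L^S(\g_i\otimes\g_j,1+z/\cL)$ and $J_i(u)=\Lambda_{ii}(2u)/\Lambda(2u)$. We have $\E[\lambda_\p]=0$ and $\E[\lambda_\p^2]=1$. In the notation of \eqref{eq:euler}, the coefficient of $z$ in $L_{\g,\p}^{\pm1}$ is $\pm C\lambda_\p$. The coefficient of $z^2$ has expectation $1$ for $L_{\g,\p}$, and $C^2-1$ for its reciprocal. Comparing Euler factors to second order gives
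\begin{gather*}
\E[\cZ_1]\doteq\frac{\Lambda(2a)J_i(u)}{\Lambda_{ii}(a+u)},\\
\E[\cZ_2]\doteq\frac{\Lambda(2a)J_i(u)}{\Lambda_{ii}(a+u)}\cdot\frac{\Lambda(2b)J_j(v)}{\Lambda_{jj}(b+v)}\cdot\frac{\Lambda_{ij}(a+b)\Lambda_{ij}(u+v)}{\Lambda_{ij}(a+v)\Lambda_{ij}(b+u)},\\
\E[\cZ_3]\doteq\Lambda(2a)\Lambda(2b)\Lambda_{ii}(a+b),\qquad\E[\cZ_4]\doteq J_i(u)J_i(v)\Lambda_{ii}(u+v).
\end{gather*}
Here $\doteq$ means equality up to an Euler product with factors $1+O(\norm(\p)^{-5/4})$. For $\cZ_1$ and $\cZ_2$, each of these factors equals $1$ when all shifts vanish. So this Euler product tends to $1$ for fixed $a,b,u,v$.

For $z$ in a compact subset of $\C^\times$, we have $\Lambda(z)\sim c\cL/z$ and $\Lambda_{ij}(z)\sim c'_{ij}(\cL/z)^{\delta_{ij}}$ with non-zero constants. These constants cancel in the first two formulas. The limits follow, since
\[(a+v)(b+u)=(a+b)(u+v)+(a-u)(b-v).\]
For $\frac12\le\Re(z)\le2$, Mertens' estimates give
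\[\sum_\p\frac{|\norm(\p)^{-z/\cL}-\norm(\p)^{-1/\cL}|}{\norm(\p)}\ll\log(2+|z|).\]
Hence $|\Lambda(z)|=\cL(2+|z|)^{O(1)}$ and $|\Lambda_{ij}(z)|=\cL^{\delta_{ij}}(2+|z|)^{O(1)}$ in this strip. This gives the bounds in (i).

For (ii), let $\p\notin S$ with $\norm(\p)\le X$, and put $\tau_\p=\sum_lt_lC_l(\p)$. The local factor of $\cZ_\nu$ is
\[\cZ_{\nu,\p}=1+b_\p\lambda_\p\norm(\p)^{-1/2}+O(\norm(\p)^{-1}),\]
where $b_\p=d_\nu C_i(\p)+O(\min(1,D\log\norm(\p)/\cL))$. Since $S$ contains all small primes, we may take logarithms:
\[\log\frac{\E[\exp(\tau_\p\lambda_\p\norm(\p)^{-1/2})\cZ_{\nu,\p}]}{\E[\cZ_{\nu,\p}]}=\frac{\frac12\tau_\p^2+\tau_\p b_\p}{\norm(\p)}+O\left(\frac{|\bt|}{\norm(\p)^{3/2}}\right).\]
We sum over $\p$ using \eqref{eq:mertens}. The error in $b_\p$ contributes $O(|\bt|\log D)$, again by Mertens' estimates.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main} (a), (b) and (c)}
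Apply Lemma~\ref{lem:euler}(ii) with $\bt/\sigma$ in place of $\bt$, and extract Taylor coefficients by Cauchy's formula. For $\nu\in\{0,1,2\}$ and a fixed polynomial $T$, we obtain
\begin{equation}\label{eq:indep}
\E[T(\bP/\sigma)\cZ_\nu]=\E[T(\bZ)]\,\E[\cZ_\nu]+O(D^{O(1)}/\sigma).
\end{equation}
The length and the norm of $T(\bP/\sigma)$ are $X^{O(1)}=Q^{o(1)}$. Also $\E[U^2A]=\E[A]$ for $A\in\cH^S$. Thus (a) follows from \eqref{eq:zeroth} and \eqref{eq:indep}.

For (b), apply Lemma~\ref{lem:first} to $A=T(\bP/\sigma)M_i$ and insert \eqref{eq:mellin}. The error term is $o(1)$. By \eqref{eq:indep}, Lemma~\ref{lem:euler}(i) and dominated convergence, the limit is $\E[T(\bZ)]$ times
\[\frac1{2\pi i}\int_{(1)}\tilde w(u)\mean_a\left(e^a\frac{a+u}a\right)du=\frac1{2\pi i}\int_{(1)}\tilde w(u)(1+u)\,du.\]
This equals $w(0)-w'(0)=1$.

For (c), apply Proposition~\ref{prop:second} to $A_i=T_i(\bP/\sigma)M_i$. The error term is $O(Q^{2\theta-25/64+\epsilon})=o(1)$. Replacing $c_{ij}$ by $1$ costs $O(\eta)$, with a constant independent of $\eta$, and $\eta$ is arbitrary. As before, the term $(i,j)$ then tends to $\E[T_i(\bZ)T_j(\bZ)]$ times the integral of
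\[\mean_{a,b}\,e^{a+b}\left(\frac{(a+u)(b+v)}{ab}+\delta_{ij}\frac{(a^2-u^2)(b^2-v^2)}{ab(a+b)(u+v)}\right)\]
against $\tilde w(u)\tilde w(v)\,du\,dv/(2\pi i)^2$. Only the part homogeneous of degree zero in $(a,b)$ survives the mean. For the second summand this part is
\[\frac{\delta_{ij}}{u+v}\left(u^2v^2\frac{(a+b)^2}{6ab}-\frac abv^2-\frac bau^2\right).\]
So the mean equals
\[(1+u)(1+v)+\delta_{ij}\frac{u^2v^2}{3(u+v)}.\]
Writing $(u+v)^{-1}=\int_0^\infty e^{-(u+v)y}dy$, we find that its integral is $1+\frac13\delta_{ij}\int_0^\theta w''(y)^2dy$. Now (c) follows from \eqref{eq:w}.

\subsection{Proof of Proposition~\ref{prop:main} (d)}
We use truncated exponentials as in \cite{RS}. Let $J=\lceil c_1\sigma^2\rceil$ for a large constant $c_1$, and let $\exp_J(y)=\sum_{l\le J}y^l/l!$. The length and the norm of $\exp_J(\pm P_i)$ are $X^{O(J)}=Q^{o(1)}$.

The coefficient of $y^l$ in $\exp_J(y)^2$ lies between $0$ and $2^l/l!$, and it equals $2^l/l!$ for $l\le J$. For $\nu\in\{3,4\}$, Lemma~\ref{lem:euler} and Cauchy's estimate on $|t_i|=4$ give $\E[P_i^l\cZ_\nu]/l!\ll4^{-l}(\cL D)^{O(1)}$. Hence
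\[\E[\exp_J(\pm P_i)^2\cZ_\nu]=\E[e^{\pm2P_i}\cZ_\nu]+O\left(2^{-J}(\cL D)^{O(1)}\right).\]
The error is $O(\cL^{-1}D^{O(1)})$ if $c_1$ is large. We take the minus sign for $\nu=3$ and the plus sign for $\nu=4$. In both cases the exponential factor in Lemma~\ref{lem:euler}(ii) has size $e^{-2\sigma^2}D^{O(1)}$, and $e^{-2\sigma^2}\asymp\sigma^8\cL^{-2}$. Proposition~\ref{prop:second} in the first case, and \eqref{eq:zeroth} with \eqref{eq:mellin} in the second, now give
\[\Av\left(\exp_J(-P_i)^2L_i^2\right)\ll\sigma^8\cL,\qquad\Av\left(\exp_J(P_i)^2M_i^2\right)\ll\sigma^8\cL^{-1}.\]
By (a), we have $|P_i(\f)|\le\sigma^2$ outside a set of mass $o(1)$. For $|y|\le\sigma^2$ and $c_1$ large, we have $\exp_J(y)\ge\frac12e^y$. Markov's inequality then gives (d). This completes the proof of Proposition~\ref{prop:main}.

\section{Removing the Harmonic Weights}\label{sec:weights}

It remains to prove Proposition~\ref{prop:weights}. We adapt the method of Kowalski and Michel \cite{KM}. For $\f\in\Fam$, let
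\[D_\f(s)=\sum_{\q\nmid\m}\frac{C_\f(\m^2)}{\norm(\m)^s}=\frac{L^\q(\mathrm{sym}^2\f,s)}{\zeta_F^\q(2s)}.\]
The Rankin-Selberg formula for $\|\f\|_2^2$ shows that $\omega_\f D_\f(1)$ equals a number $c(\q)\asymp Q^{-1}$ independent of $\f$. The Hoffstein-Lockhart bound over $F$ gives $D_\f(1)\gg Q^{-\epsilon}$ (see \cite[Lemma 3]{BH}). Hence $\omega_\f\ll Q^{-1+\epsilon}$.

The component of $\f$ at $\q$ is special, so $\f$ is not dihedral. Thus $\mathrm{sym}^2\f$ is cuspidal on $\mathrm{GL}_3$ \cite{GJ1}, of analytic conductor $O(Q^2)$. Two forms in $\Fam$ with the same symmetric square are quadratic twists of each other \cite{ramakrishnan}. Since both have level $\q$, the twisting character is unramified at all finite places. So the map $\f\mapsto\mathrm{sym}^2\f$ has bounded fibres.

We use the density theorem of Thorner and Zaman \cite[Theorem 1.2]{TZ}. It says that the $L$-functions of the normalized unitary cuspidal representations of $\mathrm{GL}_3(\A)$ of analytic conductor at most $C$ have altogether $O((CT^n)^{81\cdot10^7\delta})$ zeros with $\Re(s)>1-\delta$ and $|\Im(s)|\le T$. Hence there is a small $c>0$ such that, for all but $O(Q^{1/2})$ exceptional forms $\f$, the function $D_\f(s)$ has no zero with $\Re(s)>1-2c$ and $|\Im(s)|\le Q$.

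For non-exceptional $\f$, the Borel-Carath\'eodory and three circles theorems give $D_\f(s)\ll Q^\epsilon$ when $\Re(s)\ge1-c$ and $|\Im(s)|\le Q/2$. Shifting the contour in $\int D_\f(1+s)\Gamma(s)Q^{s/10}ds$, we obtain, uniformly for these $\f$,
\[D_\f(1)=A(\f)+o(1),\qquad A=\sum_{\norm(\m)\le Q^{1/8}}\frac{\lambda(\m^2)}{\norm(\m)}\exp\left(-\frac{\norm(\m)}{Q^{1/10}}\right).\]
For fixed $z\ge1$, let $A_z=\sum_{\norm(\m)\le z}\lambda(\m^2)/\norm(\m)$. The polynomial $(A-A_z)^2$ has length at most $Q^{1/2}$ and norm $O(Q^{1/4+\epsilon})$. So \eqref{eq:zeroth} gives
\[\sum_\f\omega_\f(A(\f)-A_z(\f))^2=\sum_{\norm(\m)>z}\norm(\m)^{-2}+o(1).\]
The exceptional forms contribute $O_z(Q^{-1/2+\epsilon})$ to $\sum\omega_\f(D_\f(1)+|A_z(\f)|)$. By the Cauchy-Schwarz inequality, we conclude that
\begin{equation}\label{eq:weights}
\limsup\sum_{\f\in\Fam}|c(\q)-\omega_\f A_z(\f)|\ll z^{-1/2},
\end{equation}
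with an implied constant independent of $z$.

Since $\E[A_z]=1$ and $z$ is arbitrary, \eqref{eq:zeroth} and \eqref{eq:weights} show that $c(\q)|\Fam|\to1$. We may therefore replace $c(\q)$ by $1/|\Fam|$ in \eqref{eq:weights}. As this number is positive, we may also replace $A_z$ by $|A_z|$. Now $|A_z|^{1/2}$ is a continuous function of finitely many variables $\lambda_\p\in[-2,2]$. By the Weierstrass approximation theorem, there is $U\in\cH$ such that $U^2$ is uniformly within $z^{-1/2}$ of $|A_z|$. Then
\[\limsup\sum_{\f\in\Fam}\left|\frac1{|\Fam|}-\omega_\f U(\f)^2\right|\ll z^{-1/2}.\]
By \eqref{eq:zeroth}, this forces $\E[U^2]=1+O(z^{-1/2})$. Rescaling $U$ and taking $z$ large proves Proposition~\ref{prop:weights}.

\end{document}
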